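\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Extremal problems for regular subgraphs of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hypergraph version of the Erd\H{o}s--Sauer problem.

Let $\ex_r(n,\RR_d)$ be the largest number of edges in an $r$-uniform hypergraph on $n$ vertices with no $d$-regular subgraph. Our main result is that if $d\geq 2$ divides $r$, $r\geq 3d^2$ and $n$ is large, then
\[ \ex_r(n,\RR_d)=\binom{n-1}{r-1}, \]
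and the star is the only extremal family. This proves a conjecture of Kim, previously known for $d\leq 4$.

We also show that $\ex_r(n,\RR_d)/\binom{n}{r-1}$ has a finite limit for all $r\geq3$ and $d\geq 2$, and that the limit is $1$ if and only if $d\leq 2^{r-1}$. When $d$ grows with $n$, we determine $\ex_r(n,\RR_d)$ up to a factor $O((\log d)^{1/(r-1)})$.
\end{abstract}

\section{Regular subgraphs}

\subsection{Definitions and two constructions}

We regard an $r$-uniform hypergraph, or \emph{$r$-graph}, as a family of $r$-element sets. A nonempty family is \emph{$d$-regular} if every vertex that it covers lies in exactly $d$ of its edges. Throughout, $d\geq2$. An $r$-graph is \emph{$\RR_d$-free} if it has no $d$-regular subfamily, and $\ex_r(n,\RR_d)$ is the largest size of an $\RR_d$-free $r$-graph on $n$ vertices.

The first construction is the \emph{star}, the family of all $\binom{n-1}{r-1}$ sets of size $r$ through one vertex. A $d$-regular subfamily would have exactly $d$ edges, and each vertex it covers would lie in all of them. This is impossible, so the star is $\RR_d$-free.

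The second is the \emph{crosscut construction} $\Psi^1_m(n,r)$, the family of $r$-subsets of $[n]$ that meet $[m]$ in exactly one vertex. Call the vertices of $[m]$ \emph{centers}. If a $d$-regular subfamily uses $j$ centers, then it has $jd$ edges. Hence
\begin{equation}\label{eq:centers}
\text{\emph{it covers exactly $j(r-1)$ vertices outside $[m]$.}}
\end{equation}
It follows that $d\leq\binom{j(r-1)}{r-1}\leq(\ee j)^{r-1}$. Therefore
\begin{equation}\label{eq:lower}
\ex_r(n,\RR_d)\geq m\binom{n-m}{r-1}\qquad\text{whenever }(\ee m)^{r-1}<d.
\end{equation}

\medskip\noindent
{\bf Notation.} The \emph{link} of a set $K$ in $H$ is $\{E\setminus K: K\subseteq E\in H\}$, and its size is $\deg_H(K)$. We write $H-L$ for the family of edges of $H$ disjoint from $L$. The \emph{shadow} $\partial G$ consists of the sets obtained by removing one vertex from an edge of $G$. Logarithms are natural unless a base is shown. In asymptotic notation $n\to\infty$, and $r$ and $d$ are fixed unless we say otherwise.

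\medskip\noindent
{\bf Aims of this paper.} The first aim is to decide when the star is extremal, exactly or asymptotically. The second is to carry the stability argument of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} from blowups of trees to a forbidden family whose members have unbounded size and no vertex of degree one. Our first estimate also resembles their asymmetric form of Katona's permutation argument. One isolates a small set of high-degree vertices, bounds the problem on a two-sided substructure called a template, and averages over templates.

\subsection{Regular subgraphs in graphs}

A graph with no $2$-regular subgraph is a forest. Erd\H{o}s and Sauer asked for the growth of $\ex_2(n,\RR_d)$ when $d\geq3$. For fixed $d\geq 3$ the answer is
\[ \ex_2(n,\RR_d)=\Theta(n\log\log n). \]
The construction is due to Pyber, R\"odl and Szemer\'edi~\cite{PRS}, and the upper bound to Janzer and Sudakov~\cite{JS}. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} treated $d$ growing with $n$. We shall see that the iterated logarithm has no counterpart in higher uniformity.

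\subsection{Regular subgraphs in hypergraphs}

{\bf Degree two.} Mubayi and Verstra\"ete~\cite{MV} proved that the star is the unique largest $\RR_2$-free $r$-graph when $r\geq4$ is even and $n$ is large. For odd $r$ they conjectured the value $\binom{n-1}{r-1}+\lfloor (n-1)/r\rfloor$, and Han and Kim~\cite{HK} confirmed it for large $n$.

\medskip\noindent
{\bf Larger degrees.} Kim~\cite{Kim} proved that
\begin{equation}\label{eq:kim}
\ex_r(n,\RR_d)\sim\binom{n}{r-1}\qquad\text{for } d\leq r-1.
\end{equation}
He noted that the crosscut construction violates this asymptotic formula when $d$ is very large, and asked where the formula stops holding.

An exact result for the star requires $d\mid r$. Indeed, add one edge to the star. A $d$-regular subfamily must consist of the new edge and $d$ edges through the center, so $d$ divides $r(d+1)$. Kim conjectured that for large $r$ there is no other obstruction.

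\begin{conjecture}[Kim~\cite{Kim}]\label{conj}
For every $d$ there is $r_d$ with the following property. If $r>r_d$, $d\mid r$ and $n$ is large, then $\ex_r(n,\RR_d)=\binom{n-1}{r-1}$, and only the star attains this bound.
\end{conjecture}

He proved the cases $d=3$ and $d=4$. We know of no earlier proof for any $d\geq5$.

\medskip\noindent
{\bf Linear hypergraphs.} The problem changes character if two edges may share at most one vertex. For example, Janzer, Sudakov and Tomon~\cite{JST} showed that an $\RR_2$-free linear triple system has at most $n^{1+o(1)}$ edges.

\section{Arbitrary degree, our main results}

We begin with an estimate that is uniform in $d$.

\begin{theorem}\label{th:order}
For every $r\geq3$ there are $c,C>0$, depending only on $r$, such that for all $n\geq2r$ and $2\leq d\leq n^{r-1}$,
\[ c\,d^{1/(r-1)}n^{r-1}\leq\ex_r(n,\RR_d)\leq C(d\log d)^{1/(r-1)}n^{r-1}. \]
\end{theorem}

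For fixed $d$ the logarithm can be removed. We also find the exact range in which the formula in~\eqref{eq:kim} holds, and it is exponentially longer than $d\leq r-1$.

\begin{theorem}\label{th:asymp}
Let $r\geq3$, $d\geq2$ and $\rho=d^{1/(r-1)}$. The limit
\[ \pi(r,d)=\lim_{n\to\infty}\ex_r(n,\RR_d)\Big/\binom{n}{r-1} \]
exists, and $\lceil\rho/\ee\rceil-1\leq\pi(r,d)\leq\lceil\rho\rceil-1$. Moreover, $\pi(r,d)=1$ if and only if $d\leq2^{r-1}$.
\end{theorem}

Our main theorem proves Conjecture~\ref{conj} for every $d$.

\begin{theorem}\label{th:exact}
Suppose $d\geq2$, $d\mid r$ and $r\geq3d^2$. If $n$ is sufficiently large, then every $\RR_d$-free $r$-graph on $n$ vertices has at most $\binom{n-1}{r-1}$ edges, with equality only for the star.
\end{theorem}

The proof has three stages, similar to those of~\cite{FJKMV}: an estimate by templates, stability from disjoint shadows, and a count of missing edges. Two features are specific to our problem. The size of a template is adapted to the degrees of the vertices under study, which gives a power saving in Lemma~\ref{lem:degree}. In the last stage this saving is played against a second power saving, in Lemma~\ref{lem:link}.

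We use three published results.
\begin{itemize}
\item[(A)] \emph{The sunflower bound} of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, in the form proved by Bell, Chueluecha and Warnke~\cite{BCW}. There is an absolute constant $C_0$ such that for $d,t\geq2$, any family of more than $(C_0d\log t)^t$ sets of size $t$ has $d$ members whose pairwise intersections all coincide.
\item[(B)] \emph{Erd\H{o}s's theorem}~\cite{E}. For fixed $p,j\geq1$, a $p$-graph on $n$ vertices that contains no complete $p$-partite $p$-graph with parts of size $j$ has $o(n^p)$ edges.
\item[(C)] \emph{The Kruskal--Katona theorem} in Lov\'asz's form~\cite{L}. If a $p$-graph $G$ has $\binom yp$ edges, where $y\geq p$ is real, then $|\partial G|\geq\binom{y}{p-1}$.
\end{itemize}

\section{Asymptotics}

This section contains the proofs of Theorems~\ref{th:order} and~\ref{th:asymp}.

\subsection{Templates and a lemma}

Let $H$ be an $r$-graph, $L\subseteq V(H)$ and $t\geq2$. A \emph{$t$-template on $L$} is a pair $(A,B)$ with
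\[ A\subseteq L,\qquad B\subseteq V(H)\setminus A,\qquad |A|=t,\qquad |B|=(r-1)t. \]
A matching \emph{fills} the template if the union of its edges is $A\cup B$. If $H$ is $\RR_d$-free, then
\begin{equation}\label{eq:template}
\text{\emph{at most $(C_0d\log t)^t$ matchings of $H$ fill a given $t$-template.}}
\end{equation}
To see this, view each such matching as a set of $t$ edges. If~\eqref{eq:template} fails, then (A) gives $d$ of them, $M_1,\dots,M_d$, with all pairwise intersections equal to some $M_0$. The matchings $M_i\setminus M_0$ are nonempty, have no edge in common, and cover the same vertices. Their union is $d$-regular. This way of obtaining a regular subgraph from a sunflower of matchings is used in~\cite{JST,CJMM}.

We now average~\eqref{eq:template}. The two sides of a template play different roles: $A$ will occupy a constant fraction of $L$, while $B$ ranges over the whole vertex set. Put
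\[ \theta=1-\frac{3}{2r-2}, \]
which is positive for $r\geq3$.

\begin{lemma}\label{lem:degree}
For every $r\geq3$ there is $C=C(r)$ with the following property. Let $0<\beta\leq1$, and let $H$ be an $\RR_d$-free $r$-graph on $n$ vertices with maximum degree at most $\beta n^{r-1}$. Then
\[ |H|\leq C(d\log d)^{1/(r-1)}\beta^\theta n^{r-1}. \]
\end{lemma}

\begin{proof}
The constants $C_1,C_2,\dots$ in this proof depend only on $r$. Put $\Delta=\beta n^{r-1}$. Let $L$ be the set of vertices of degree more than $\Delta/2$, and let $H_1$ be the family of edges that meet $L$. It suffices to prove
\begin{equation}\label{eq:H1}
|H_1|\leq C_1(d\log d)^{1/(r-1)}\beta^\theta n^{r-1}.
\end{equation}
Indeed, $H-L$ has maximum degree at most $\Delta/2$. So we may repeat the argument with $\beta/2,\beta/4,\dots$ until no edge remains, and sum a geometric series.

Let $t=\lfloor|H_1|/(2r\Delta)\rfloor$. If $t\leq1$, then $|H_1|<4r\Delta$ and~\eqref{eq:H1} holds. So suppose $t\geq2$. Since $|L|\Delta/2\leq r|H_1|$, we have
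\begin{equation}\label{eq:t}
2rt\Delta\leq|H_1|\leq4rt\Delta\qquad\text{and}\qquad|L|\leq8r^2t.
\end{equation}
Any $t$ edges together meet at most $rt\Delta\leq|H_1|/2$ edges. Choosing edges one at a time, we find that the number of matchings of size $t$ in $H_1$ is at least
\[ \frac{(|H_1|/2)^t}{t!}\geq\Big(\frac{|H_1|}{2t}\Big)^t\geq(r\Delta)^t. \]
Each of them fills a $t$-template on $L$: form $A$ by taking one vertex of $L$ from each edge. The number of $t$-templates on $L$ is at most
\[ 2^{|L|}\binom{n}{(r-1)t}\leq\Big(2^{8r^2}(\ee n/t)^{r-1}\Big)^t. \]
Apply~\eqref{eq:template} and take $t$-th roots. This gives $r\Delta\leq2^{8r^2}(\ee n/t)^{r-1}C_0d\log t$, so
\[ t^{r-1}\leq y\log t,\qquad\text{where } y=C_2d/\beta. \]
As $t^{r-1}\geq t\log t$, we get $t\leq y$. Consequently
\[ t^{r-1}\leq y\log y\leq C_3(d\log d)\beta^{-3/2}. \]
Substituting this bound on $t$ into $|H_1|\leq4rt\beta n^{r-1}$ gives~\eqref{eq:H1}.
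\end{proof}

The lemma shows that boundedly many vertices cover nearly all the edges.

\begin{corollary}\label{cor:cover}
Given $r\geq3$, $d\geq2$ and $\eps>0$, there is $m\geq1$ such that every $\RR_d$-free $r$-graph $H$ on $n\geq m$ vertices has a set $L$ of $m$ vertices with $|H-L|\leq\eps n^{r-1}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:degree} with $\beta=1$ gives $|H|\leq C'n^{r-1}$, where $C'=C(d\log d)^{1/(r-1)}$. Choose $\beta\in(0,1]$ with $C'\beta^\theta\leq\eps$. At most $rC'/\beta$ vertices have degree more than $\beta n^{r-1}$. Let $L$ be a set of $m=\lceil rC'/\beta\rceil$ vertices containing all of them, and apply the lemma to $H-L$.
\end{proof}

For such a set $L$ and for $x\in L$, let $G_x$ be the family of $(r-1)$-sets $S\subseteq V(H)\setminus L$ with $S\cup\{x\}\in H$. At most $m^2n^{r-2}$ edges have two or more vertices in $L$. Hence
\begin{equation}\label{eq:links}
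|H|\leq\sum_{x\in L}|G_x|+\eps n^{r-1}+m^2n^{r-2}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:order}}

The upper bound is the case $\beta=1$ of Lemma~\ref{lem:degree}. For the lower bound put $\rho=d^{1/(r-1)}\leq n$ and $m=\max\{1,\lceil\rho/\ee\rceil-1\}$. Either $\Psi^1_m(n,r)$ is a star or $(\ee m)^{r-1}<d$, so it is $\RR_d$-free. Since $\rho/(2\ee)\leq m\leq n/2$, it has at least $c\rho n^{r-1}$ edges. \qed

\subsection{Proof of Theorem~\ref{th:asymp}}

We first show that the limit exists. Let $f_m(N)$ be the largest size of an $\RR_d$-free subfamily of $\Psi^1_m(N+m,r)$. Deleting a random vertex that is not a center shows that $f_m(N)/\binom{N}{r-1}$ is nonincreasing in $N$. Let $\pi_m$ be its limit, and let $\pi=\sup_m\pi_m$, which is finite by Theorem~\ref{th:order}. The lower limit of $\ex_r(n,\RR_d)/\binom{n}{r-1}$ is at least every $\pi_m$. The sum in~\eqref{eq:links} is at most $f_m(n-m)$, so the upper limit is at most $\pi+(r-1)!\,\eps$ for every $\eps>0$. Thus the limit exists and equals $\pi$.

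The lower bound on $\pi$ follows from~\eqref{eq:lower}. For the upper bound put $j=\lceil\rho\rceil$. Identify the edges of the complete $r$-partite $r$-graph with parts of size $j$ with the elements of $\mathbb Z_j^r$. The orbits of translation by $(1,\dots,1)$ partition it into $j^{r-1}\geq d$ perfect matchings. So it has a $d$-regular subfamily, and it does not occur in an $\RR_d$-free $r$-graph $H$.

Take $L$ from Corollary~\ref{cor:cover}. By (B), any $j$ of the families $G_x$ have only $o(n^{r-1})$ common members. As $|L|$ is bounded,
\[ \sum_{x\in L}|G_x|\leq(j-1)\binom{n}{r-1}+o(n^{r-1}). \]
Now~\eqref{eq:links} gives $\pi\leq j-1$, because $\eps$ was arbitrary.

If $d\leq2^{r-1}$, then $j=2$, and the star shows that $\pi=1$. Finally let $d>2^{r-1}$. Take two centers $x,y$, and split the other vertices into $r-1$ nearly equal parts. Join $x$ to all $(r-1)$-sets of these vertices, and join $y$ to those with one vertex in each part. A $d$-regular subfamily must use both centers, since stars are $\RR_d$-free. By~\eqref{eq:centers} it covers $2(r-1)$ other vertices. By the inequality of arithmetic and geometric means, these span at most $2^{r-1}<d$ members of the link of $y$, a contradiction. Hence
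\[ \pi\geq1+\frac{(r-1)!}{(r-1)^{r-1}}>1. \]
This completes the proof. \qed

\section{Stability}

In this section we show that nearly extremal families are close to stars. Kim~\cite{Kim} proved a result of this kind for $d$ at most about $r/2$.

\begin{theorem}\label{th:stab}
Let $r\geq3$ and $2\leq d\leq2^{r-2}$. If $H$ is an $\RR_d$-free $r$-graph on $n$ vertices with $|H|\sim\binom{n}{r-1}$, then $|H-\{v\}|=o(n^{r-1})$ for some vertex $v$.
\end{theorem}

Here and in the next section we use the following observation. If a set of $2r$ vertices can be partitioned into two edges in $d$ different ways, then these $2d$ edges form a $d$-regular family.

\subsection{Rich sets}

Fix a small $\eps>0$, take $L$ and $m$ from Corollary~\ref{cor:cover}, and put $\xi=\eps/m$. For $x\in L$, call an $(r-2)$-set \emph{$x$-rich} if it lies in at least $\xi n$ members of $G_x$.

\medskip\noindent
{\bf Claim 1.} \emph{For distinct $x,y\in L$, only $o(n^{r-2})$ sets are both $x$-rich and $y$-rich.}

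\begin{proof}
Suppose that there are $\Omega(n^{r-2})$ such sets $S$. Each has at least $\xi n(\xi n-1)$ pairs $(x',y')$ with $x'\neq y'$, $S\cup\{x'\}\in G_x$ and $S\cup\{y'\}\in G_y$. So one pair $(x',y')$ serves $\Omega(n^{r-2})$ sets $S$. By (B), these sets include a complete $(r-2)$-partite $(r-2)$-graph with parts of size two. Let $U$ be its vertex set. For each of its $2^{r-2}\geq d$ edges $S$, the two edges
\[ \{x,x'\}\cup S\qquad\text{and}\qquad\{y,y'\}\cup(U\setminus S) \]
of $H$ partition $U\cup\{x,x',y,y'\}$. This gives a $d$-regular subfamily, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}

We finish with the shadow argument of~\cite[Section 4]{FJKMV}. Let $G'_x$ consist of those members of $G_x$ all of whose $(r-2)$-subsets are $x$-rich and are not $y$-rich for any $y\neq x$. The shadows $\partial G'_x$ are pairwise disjoint.

At most $\xi n^{r-1}$ members of $G_x$ contain a set that is not $x$-rich. By Claim~1, only $o(n^{r-1})$ contain a set that is rich for two vertices. So for large $n$, inequality~\eqref{eq:links} gives
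\[ \sum_{x\in L}|G'_x|\geq\binom{n}{r-1}-3\eps n^{r-1}. \]
Choose $v\in L$ with $|G'_v|$ largest, and write $|G'_v|=\binom{z}{r-1}$ with $z\geq r-1$ real. By (C), we have $|G'_x|\leq\frac{z}{r-1}|\partial G'_x|$ for every $x\in L$. Therefore
\[ \sum_{x\in L}|G'_x|\leq\frac{z}{r-1}\binom{n}{r-2}. \]
It follows that $z\geq(1-O(\eps))n$, and hence $\deg_H(v)\geq(1-O(\eps))\binom{n}{r-1}$. The implied constants depend only on $r$. Since $\eps$ was arbitrary, the theorem follows. \qed

\section{Exact results}

We now prove Theorem~\ref{th:exact}. Let $d\mid r$ and $r\geq3d^2$. Let $H$ be an $\RR_d$-free $r$-graph on $n$ vertices with $|H|\geq\binom{n-1}{r-1}$, where $n$ is large. Constants in this section depend only on $r$ and $d$.

Since $d\leq2^{r-2}$, Theorems~\ref{th:asymp} and~\ref{th:stab} give a vertex $v$ such that $H_0=H-\{v\}$ has $o(n^{r-1})$ edges. Put $V'=V(H)\setminus\{v\}$. Let $M$ be the family of \emph{missing} sets, that is, the $(r-1)$-sets $S\subseteq V'$ with $S\cup\{v\}\notin H$. Write
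\[ |M|=\mu n^{r-1},\qquad|H_0|=\delta n^{r-1}. \]
The assumption on $|H|$ says that
\begin{equation}\label{eq:mudelta}
\mu\leq\delta=o(1).
\end{equation}
Our task is to show that $H_0$ is empty, for then $M$ is empty too and $H$ is a star.

For $0\leq j\leq r-1$, call a $j$-set in $V'$ \emph{bad} if it lies in at least $n^{r-1-j}/(2d\,r!)$ missing sets. Put $D=2^rd\,r!$. Counting the $j$-subsets of missing sets shows that
\begin{equation}\label{eq:bad}
\text{\emph{there are at most $D\mu n^j$ bad $j$-sets.}}
\end{equation}
Sets that are not bad can be completed simultaneously to edges through $v$.

\medskip\noindent
{\bf Claim 2.} \emph{Let $S_1,\dots,S_d\subseteq V'$ be sets of the same size $j\leq r-1$, none of them bad. Let $W$ be a set of at most $2r$ vertices containing $v$ and all the $S_i$. Then there is an $(r-1-j)$-set $Z$, disjoint from $W$, such that $\{v\}\cup S_i\cup Z\in H$ for all $i$.}

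\begin{proof}
There are at least $\binom{n-2r}{r-1-j}\geq n^{r-1-j}/(2\,r!)$ sets $Z$ of this size disjoint from $W$. Each $S_i$ excludes fewer than $n^{r-1-j}/(2d\,r!)$ of them.
\end{proof}

We need a version of Erd\H{o}s's box argument~\cite{E} with sides of unequal sizes. A \emph{box} in $G\subseteq X_1\times\dots\times X_b$ is a subset $Y_1\times\dots\times Y_b$ of $G$ with $|Y_i|=2$ for all $i$.

\begin{lemma}\label{lem:box}
Let $G\subseteq X_1\times\dots\times X_b$ have density at least $\gamma>0$. If $|X_i|\geq(2/\gamma)^{2^{i-1}}$ for every $i$, then $G$ contains a box.
\end{lemma}

\begin{proof}
We use induction on $b$. For $b=1$ we have $|G|\geq2$. Let $b\geq2$, and let $\gamma'\geq\gamma$ be the density of $G$. Choose $x,x'\in X_1$ independently and uniformly, and consider
\[ G_{x,x'}=\{w\in X_2\times\dots\times X_b:(x,w)\in G\text{ and }(x',w)\in G\}. \]
By convexity its expected density is at least $\gamma'^2$. The event $x=x'$ contributes $\gamma'/|X_1|\leq\gamma'^2/2$ to this expectation. So $G_{x,x'}$ has density at least $\gamma^2/2$ for some $x\neq x'$. Since $2/(\gamma^2/2)=(2/\gamma)^2$, the induction hypothesis applies to $G_{x,x'}$.
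\end{proof}

Put $b=\lceil\log_2d\rceil$, and for $a\in\{1,2\}$ put $u_a=a(2^b-1)+b$. We have $2^b\leq2d-2$ and $b\leq d-1$, so
\begin{equation}\label{eq:room}
u_1\leq3d\leq r/d\qquad\text{and}\qquad2u_2\leq10d-14\leq r-1.
\end{equation}
The next lemma says that a dense link in $H_0$ forces many missing sets.

\begin{lemma}\label{lem:link}
Let $a\in\{1,2\}$, and let $K\subseteq V'$ be a nonempty set with $q=r-|K|\geq au_a$. Suppose that $\deg_{H_0}(K)=\gamma n^q$, where $\gamma\geq n^{-a}/D$. Then $\gamma\leq2(rD\mu)^a$.
\end{lemma}

\begin{proof}
Write $u=u_a$, and suppose that $\gamma>2(rD\mu)^a$. Call a $u$-set in $V'$ \emph{clean} if it has no bad subset. By~\eqref{eq:bad}, at most $rD\mu n^u$ of the $u$-sets are not clean. A $q$-set with no clean $u$-subset is the union of $a$ disjoint $u$-sets that are not clean and $q-au$ further vertices. So the number of such $q$-sets is at most $(rD\mu)^an^q<\gamma n^q/2$.

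Thus at least $\gamma n^q/2$ members of the link of $K$ in $H_0$ have a clean $u$-subset. By averaging, there is a $(q-u)$-set $R$ such that $K\cup R\cup U\in H_0$ for at least $\gamma n^u/2$ clean $u$-sets $U$, where $K$, $R$ and $U$ are disjoint.

For $1\leq i\leq b$ put $p_i=a2^{i-1}+1$, so that $p_1+\dots+p_b=u$. Let $X_i$ be the family of all $p_i$-subsets of $V'$. Partition each of the sets $U$ in some way into parts of sizes $p_1,\dots,p_b$. This produces a subset of $X_1\times\dots\times X_b$ of density at least $\gamma/2$. For large $n$,
\[ (4/\gamma)^{2^{i-1}}\leq(4D)^{2^{i-1}}n^{p_i-1}\leq|X_i|. \]
So Lemma~\ref{lem:box} gives distinct sets $P_i^0,P_i^1\in X_i$ for each $i$, with the following property. For every $\sigma\in\{0,1\}^b$, the sets $P_1^{\sigma_1},\dots,P_b^{\sigma_b}$ are pairwise disjoint, their union $U_\sigma$ is clean and disjoint from $K\cup R$, and
\[ E_\sigma=K\cup R\cup U_\sigma\in H_0. \]
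In particular, $P_i^0\cup P_i^1$ and $P_j^0\cup P_j^1$ are disjoint for $i\neq j$, and the edges $E_\sigma$ are distinct.

Let $W=\{v\}\cup K\cup R\cup\bigcup_i(P_i^0\cup P_i^1)$, so that $|W|\leq r+u+1\leq2r$. Put
\[ S_\sigma=W\setminus(E_\sigma\cup\{v\})=\bigcup_{i=1}^b\big(P_i^{1-\sigma_i}\setminus P_i^{\sigma_i}\big). \]
All the sets $S_\sigma$ have size $|W|-r-1$. None is bad, because $S_\sigma$ is contained in the clean set $U_{\bar\sigma}$, where $\bar\sigma$ is the complementary vector. Select $d\leq2^b$ of the vectors $\sigma$, and apply Claim~2 to the corresponding sets $S_\sigma$. We obtain a set $Z$ such that, for each selected $\sigma$, the edges $E_\sigma$ and $\{v\}\cup S_\sigma\cup Z$ partition $W\cup Z$. These $2d$ edges form a $d$-regular family, a contradiction.
\end{proof}

Suppose now that $H_0\neq\emptyset$. We apply Lemma~\ref{lem:link} twice. The first application shows that $H_0$ cannot be very sparse, and it is the only place where $d\mid r$ is used.

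\medskip\noindent
{\bf Claim 3.} \emph{We have $\delta=\Omega(1/n)$.}

\begin{proof}
Put $s=r/d$. Let $E\in H_0$, and partition $E$ into sets $Q_1,\dots,Q_d$ of size $s$. Suppose that none of the sets $E\setminus Q_i$ is bad. Claim~2 then gives a set $Z$, disjoint from $E\cup\{v\}$, for which the $d$ sets $\{v\}\cup(E\setminus Q_i)\cup Z$ are edges. Together with $E$ they form a $d$-regular family, which is impossible.

So every edge of $H_0$ contains a bad $(r-s)$-set. By~\eqref{eq:bad} and~\eqref{eq:mudelta} there are at most $D\delta n^{r-s}$ such sets. One of them, say $K$, therefore satisfies
\[ \deg_{H_0}(K)\geq\frac{\delta n^{r-1}}{D\delta n^{r-s}}=\frac{n^{s-1}}{D}. \]
By~\eqref{eq:room}, Lemma~\ref{lem:link} applies to $K$ with $a=1$ and $q=s$. It gives $1/(Dn)\leq2rD\mu\leq2rD\delta$.
\end{proof}

Let $w$ be a vertex of maximum degree in $H_0$, and write $\deg_{H_0}(w)=\beta n^{r-1}$. The family $H_0$ is $\RR_d$-free, and $\theta\geq2/3$ because $r\geq12$. So Lemma~\ref{lem:degree} gives
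\begin{equation}\label{eq:first}
\delta=O(\beta^{2/3}).
\end{equation}
With Claim~3 this yields $\beta=\Omega(n^{-3/2})$, so $\beta\geq n^{-2}$ for large $n$. By~\eqref{eq:room}, Lemma~\ref{lem:link} applies to $K=\{w\}$ with $a=2$ and $q=r-1$. Hence
\begin{equation}\label{eq:second}
\beta=O(\mu^2)=O(\delta^2).
\end{equation}
Combining~\eqref{eq:first} and~\eqref{eq:second}, we get $\delta=O(\delta^{4/3})$. As $\delta>0$, this bounds $\delta$ below by a positive constant, contrary to~\eqref{eq:mudelta}. Thus $H_0=\emptyset$, and Theorem~\ref{th:exact} is proved. \qed

\section{Concluding remarks}

We have shown that for $r\geq3d^2$ and large $n$ the star is extremal precisely when $d\mid r$. Several questions remain outside this range.

\medskip\noindent
{\bf The case $r<3d^2$.} Some condition on $r/d$ is needed in Theorem~\ref{th:exact}. Let $r=d$. Add an edge $E$ to the star with center $v$, and delete one edge through $v$ that lies inside $E\cup\{v\}$. A $d$-regular subfamily would consist of $E$ and $d$ edges through $v$, and would cover $r+1$ vertices. It would therefore contain every $r$-subset of $E\cup\{v\}$, including the deleted one. So this family is $\RR_d$-free and is as large as the star.

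\begin{problem}
Does the conclusion of Theorem~\ref{th:exact} hold whenever $d\mid r$ and $r\geq2d$?
\end{problem}

For $d=2$ the answer is yes~\cite{MV}. Our quadratic bound comes from Claim~3, where a box must be found in a link of uniformity $r/d$.

\medskip\noindent
{\bf No stability for $r=3$ and $d=4$.} Theorem~\ref{th:stab} does not extend to all $d\leq2^{r-1}$. Take two centers, and join each pair of the other vertices to exactly one of them, chosen arbitrarily. This gives $\binom{n-2}{2}$ triples. By~\eqref{eq:centers}, a $4$-regular subfamily would need eight different pairs on four vertices, so there is none.

\medskip\noindent
{\bf The case $d>2^{r-1}$.} We do not know $\pi(r,d)$ exactly for any such pair. The smallest case is $r=3$, $d=5$, where the proof of Theorem~\ref{th:asymp} gives $3/2\leq\pi(3,5)\leq2$.

\begin{problem}
Determine $\pi(3,d)$ for $d\geq5$.
\end{problem}

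\noindent
{\bf Growing degree.} The logarithm in Theorem~\ref{th:order} enters only through (A). A sunflower bound of the form $(Cd)^t$ would remove it and give $\ex_r(n,\RR_d)=\Theta(d^{1/(r-1)}n^{r-1})$ throughout the range of that theorem.

\end{document}
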